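\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The diffractive dip and the total cross-section in elastic scattering of protons: model-independent bounds and the black disc limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cs\"org\H{o} and Nemes filled the dip of the Bialas-Bzdak model with a real part and proposed the empirical relation $|t_{dip}|\sigma_{tot}\approx54.8$ mb GeV$^2$. We derive what holds for this product without a model. Let the absorptive profile be monotonic and at most one, and let $\sigma_A$ be its contribution to the elastic cross-section. For $\sigma_A/\sigma_{tot}\ge0.159$ the first zero $t_0$ of the imaginary part obeys the sharp bound $|t_0|\sigma_{tot}\ge(2\sigma_A/\sigma_{tot})\,C_{black}$, where $C_{black}=35.92$ mb GeV$^2$. For $\sigma_A/\sigma_{tot}>0.3122$ a zero must exist, and the product has an explicit upper bound. The product tends to $C_{black}$ as $\sigma_A/\sigma_{tot}\to1/2$, with optimal rates from both sides, and the value 54.8 mb GeV$^2$ is impossible for $\sigma_A/\sigma_{tot}\ge0.416$. For a complex profile with a thin edge, the minimum of $d\sigma/dt$ obeys the black disc relation up to third order in the edge thickness. We obtain the third-order term and the depth of the minimum in closed form.
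\end{abstract}

\section{Introduction}

Diffraction minima measure the size of a target even when its surface is diffuse. Helm used this in electron-nucleus scattering: folding a sharp sphere with a Gaussian damps the form factor but leaves its zeros in place~\cite{Helm}. S\"ussmann later described a general nuclear surface by its moments~\cite{Sussmann}. For protons the analogous question is how the position of the dip is related to $\sigma_{tot}$, which is the subject of geometric scaling~\cite{GS}.

Cs\"org\H{o} and Nemes~\cite{CN} added a real part to the quark-diquark model of Bialas and Bzdak (BB)~\cite{BB} and obtained a dip of finite depth. They also found that ISR and LHC data satisfy
\begin{equation}
|t_{dip}|\,\sigma_{tot}\approx C=54.8\pm0.7\ \text{mb GeV}^2, \label{CN}
\end{equation}
well above the black disc value. They proposed to use Eq.~(\ref{CN}) at other energies and for nuclei, and left open whether the black disc limit is approached. The model was later given a unitary form~\cite{ReBB} and a L\'evy generalization~\cite{LBB}, with the real part still controlled by a fitted parameter.

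Bautista and Dias de Deus suggested, from a grey disc parametrization, that the product decreases slowly to the black disc value~\cite{BD}. Recent analyses find that dip positions scale with $1/\sigma_{tot}$ also at the LHC, although $\sigma_{el}/\sigma_{tot}$ rises there~\cite{BPRS,Pr}. Most recently Li computed the product for specific families of unitarized opacities, and found that a Gaussian eikonal exceeds the black disc value by at most about 2\%~\cite{Li}.

Rigorous work on the shape of the amplitude is older. Singh and Roy bounded the imaginary part from above at given $\sigma_{tot}$ and $\sigma_{el}$~\cite{SR}. Savit, Blankenbecler and Einhorn added the hypothesis of monotonic partial waves~\cite{SBE}, which we adopt. Under this hypothesis Avni and Savit derived lower bounds on the imaginary part, and excluded zeros below about 0.6 GeV$^2$ for typical amplitudes at the energies of that time~\cite{AS}. Theirs is the closest earlier work to our Result 1.

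In the present study we replace Eq.~(\ref{CN}) by four derived statements. Result 1 is the best possible lower bound on the product at given $\sigma_{tot}$ and $\sigma_A$. Results 2 and 3 show that a sufficiently elastic collision must have a zero, and bound its position from above. We are not aware of earlier bounds of this second kind. Result 4 includes the real part and gives the position and the depth of the true minimum near the black disc limit. All results are analytic, and no fit is made.

\section{Elastic scattering on a general profile}

We work in the impact parameter representation at a fixed energy, neglect spin and Coulomb effects, and set $\hbar=c=1$. With $t=-\Delta^2$,
\begin{equation}
T(\Delta)=\int t_{el}(b)\,e^{i\vec\Delta\cdot\vec b}\,d^2b,\qquad
\frac{d\sigma}{dt}=\frac{|T|^2}{4\pi},\qquad \sigma_{tot}=2\,\mathrm{Im}\,T(0).
\end{equation}
The absorptive profile is $h(b)=\mathrm{Im}\,t_{el}(b)$, and
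\begin{equation}
\sigma_A=\int h^2\,d^2b=\sigma_{el}-\int(\mathrm{Re}\,t_{el})^2\,d^2b .
\end{equation}
Thus $\sigma_A\approx\sigma_{el}$ when the real part is small. In Sections 3 and 4 the only assumption is
\begin{equation}
h\ \text{is non-increasing},\qquad 0\le h\le1,\qquad 0<\sigma_{tot}<\infty . \label{M}
\end{equation}

Let $j_0=2.40483$, $j=3.83171$ and $j_2=5.13562$ be the first positive zeros of $J_0$, $J_1$ and $J_2$. We use the dimensionless variables
\begin{equation}
r=\frac{2\sigma_A}{\sigma_{tot}},\qquad y=\frac{|t|\,\sigma_{tot}}{C_{black}},\qquad C_{black}=2\pi j^2=35.92\ \text{mb GeV}^2 .
\end{equation}
The value of $y$ at the first zero $t_0$ of $\mathrm{Im}\,T$ is denoted by $y_0$, with $y_0=\infty$ if there is no zero. A black disc has $r=y_0=1$.

Define $\Lambda(x)=2J_1(x)/x$ and $V(\eta)=\eta\,\Lambda(j\sqrt\eta)$. Then
\begin{equation}
V'(\eta)=J_0(j\sqrt\eta),\qquad V''(\eta)=-\frac{j^2}{4\eta}V(\eta),\qquad V(0)=V(1)=0 . \label{V}
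\end{equation}
The successive extrema of $J_0$ and of $\Lambda$ decrease in magnitude. With their tabulated values~\cite{Tables} this gives
\begin{align}
&J_0\ge-\kappa, &&\kappa=-J_0(j)=0.40276, && J_0(x)\le0.30012\ \text{ for }x\ge j,\notag\\
&\Lambda\ge-\delta, &&\delta=-\Lambda(j_2)=0.13228, && |\Lambda(x)|\le\delta\ \text{ for }x\ge j_2 . \label{facts}
\end{align}

A monotonic profile is a stack of discs. At a given $\Delta>0$ put $\eta=\Delta^2b^2/j^2$. For $0<p<1$ the region $h>p$ is a disc $\eta<\eta_p$. Writing $\langle\cdot\rangle$ for the average over independent uniform $p,p'\in(0,1)$, we have
\begin{align}
y&=\int_0^\infty h\,d\eta=\langle\eta_p\rangle,\qquad
ry=\int_0^\infty h^2d\eta=\langle\min(\eta_p,\eta_{p'})\rangle,\notag\\
A(y)&\equiv\frac{2\,\mathrm{Im}\,T}{\sigma_{tot}}=\frac{\langle V(\eta_p)\rangle}{y}. \label{stack}
\end{align}

\section{Lower bound in the 0.159 to 0.5 range of $\sigma_A/\sigma_{tot}$}

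\textbf{Result 1.} \emph{Assume (\ref{M}), and let $r\ge r_0\equiv\kappa/(1+\kappa-\delta)=0.3170\ldots$ Then $y_0\ge r$, that is,}
\begin{equation}
|t_0|\,\sigma_{tot}\ \ge\ \frac{2\sigma_A}{\sigma_{tot}}\,C_{black}. \label{lower}
\end{equation}
\emph{Equality holds for the uniform grey disc, and for $r>r_0$ only for it. For $r_0\le r\le1/2$, every value of $y_0$ in $[r,\infty]$ occurs.}

\medskip
We first need an inequality for $V$. The product formula for $J_1$ gives
\[
\frac{\eta(1-\eta)}{V(\eta)}=\prod_{k\ge2}\Big(1-\frac{j^2\eta}{j_{1,k}^2}\Big)^{-1},
\]
where $j_{1,k}$ are the positive zeros of $J_1$. On $[0,1]$ this is a product of positive, increasing, convex functions, so it is convex. Its end values are $1$ and $1/\kappa$. Hence $\eta(1-\eta)\le(1+c\eta)V(\eta)$ with $c=1/\kappa-1$. It follows that
\begin{equation}
\min(\eta,\eta')-\eta\eta'\le(1+c\eta')\,V(\eta),\qquad \eta,\eta'\in[0,1]. \label{pair}
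\end{equation}
Indeed, for $\eta\le\eta'$ the left side is at most $\eta(1-\eta)$. For $\eta'\le\eta$ it equals $\eta'(1-\eta)$, and $\eta'/(1+c\eta')\le\eta/(1+c\eta)$.

Now take any $y$ with $A(y)\le0$. We show that $y\ge r$. Let $a$ be the value of $h$ at $\eta=1$, so that $\eta_p\ge1$ for $p<a$ and $\eta_p\le1$ for $p>a$. Put
\[
s_1=\int_a^1\eta_p\,dp,\qquad s_2=\int_0^a(\eta_p-1)\,dp,\qquad P=\int_a^1V(\eta_p)\,dp\ge0 .
\]
Then $y=a+s_1+s_2$. For $\eta\ge1$, Eq.~(\ref{facts}) gives $V\ge-\kappa(\eta-1)$ and $V\ge-\delta\eta$. The condition $A(y)\le0$ therefore implies
\begin{equation}
P\le\kappa s_2,\qquad P\le\delta y . \label{P}
\end{equation}
Integrating (\ref{pair}) over $p,p'\in(a,1)$ gives
\[
\int_0^1(h-a)^2d\eta\le s_1^2+P(1-a+cs_1).
\]
Also $\int_0^1(h-a)\,d\eta=s_1$ and $\int_1^\infty h^2d\eta\le as_2$. Adding the pieces of $\int h^2d\eta$,
\begin{align}
ry&\le(a+s_1)^2+as_2+P(1-a+cs_1)\notag\\
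&=y^2-s_2(y+s_1)+P(1-y+s_2+s_1/\kappa)\notag\\
&\le y^2-ys_2+P(1-y+s_2),
\end{align}
where the last step uses $P\le\kappa s_2$. Set $n=P/y$. By (\ref{P}), $0\le n\le\delta$ and $s_2\ge ny/\kappa$, so
\begin{equation}
r\le n+(1-n)(y-s_2)\le y+n\Big[1-\frac{1+\kappa-n}{\kappa}\,y\Big]\le y+n\Big(1-\frac{y}{r_0}\Big). \label{chain}
\end{equation}
If $y<r_0$, the right side is smaller than $r_0$, because $n\le\delta<r_0$. This contradicts $r\ge r_0$. Hence $y\ge r_0$, and (\ref{chain}) gives $r\le y$.

If $y=r>r_0$, then (\ref{chain}) forces $n=0$ and then $s_2=0$. So $\eta_p\in\{0,1\}$ for almost all $p$, which is a grey disc. Conversely, a disc of height $r$ has $y_0=r$.

For the last statement take $h=a(1-b^2/R^2)^\nu$ for $b<R$ and $h=0$ outside, with $\nu\ge0$. The choice $a=r(2\nu+1)/(\nu+1)$ gives the required $r$, and $a\le1$ if $r\le1/2$. The amplitude is proportional to $J_{\nu+1}(\Delta R)/(\Delta R)^{\nu+1}$, so
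\[
y_0=r\,\frac{(2\nu+1)\,j_{\nu+1,1}^2}{(\nu+1)^2j^2}.
\]
This is continuous in $\nu$, equals $r$ at $\nu=0$, and is unbounded because $j_{\nu+1,1}>\nu+1$. A Gaussian of height $2r$ has $y_0=\infty$. This completes the derivation.

A threshold in $r$ is necessary. Take $h=1$ for $\eta<e$, $h=a$ for $e<\eta<1+d$, and $h=0$ beyond. For small $d$ the amplitude vanishes if $(1-a)e=a\kappa d+O(d^2)$, and then
\[
y^2-ry=ad\,[(1+\kappa)a-\kappa]+O(d^2).
\]
So (\ref{lower}) fails for $r<\kappa/(1+\kappa)=0.287\ldots$

\section{Upper bounds: the profile is assumed to be monotonic}

\subsection{The zero is compulsory for $\sigma_A/\sigma_{tot}>0.3122$}

\textbf{Result 2.} \emph{Assume (\ref{M}), and let $r>r_1\equiv j_0J_1(j_0)/2=0.6242\ldots$ Then $\mathrm{Im}\,T$ changes sign, and}
\begin{equation}
y_0\le\frac{16}{\pi^2(r-r_1)^2}. \label{exist}
\end{equation}

\medskip
The Gaussian $h=e^{-b^2/R^2}$ has $r=1/2$ and no zero, so the best possible threshold in $\sigma_A/\sigma_{tot}$ lies between $0.25$ and $0.3122$. The derivation has three steps. It uses positivity of a Fourier transform as a constraint, as in Ref.~\cite{GP}, and smoothing by a band-limited kernel, which is a standard device of Fourier analysis.

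\medskip\noindent\emph{Step 1: a tangent inequality.} The product formula for $J_2$ gives
\[
m(x)\equiv\frac{xJ_1(x)}{2J_2(x)}=2-\sum_{k\ge1}\frac{x^2}{j_{2,k}^2-x^2},
\]
so $m$ decreases on $(0,j_2)$. Fix $0<z\le j_0$ and let $D(x)=J_0(x)-m(z)\Lambda(x)$. We claim that
\begin{equation}
D(x)\ge D(z)\qquad\text{for all }x\ge0 . \label{tangent}
\end{equation}
On $(0,j_2)$ this follows from $D'(x)=(2J_2(x)/x)\,[m(z)-m(x)]$. In particular $D(z)\le D(j_0)=-m(z)\Lambda(j_0)$. For $x\ge j_2$, Eq.~(\ref{facts}) gives $D(x)\ge-\kappa-m(z)\delta$. The claim follows, since $m(z)\ge m(j_0)=j_0^2/4>1.445$ and $\Lambda(j_0)=0.43175$, so that $m(z)[\Lambda(j_0)-\delta]>0.43>\kappa$.

\medskip\noindent\emph{Step 2: profiles with a non-negative transform.} Let $g(b)\ge0$ be non-increasing and integrable, with a non-negative Fourier transform of compact support. We show that
\begin{equation}
\int g^2d^2b\le r_1\,g(0)\int g\,d^2b . \label{pd}
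\end{equation}
Normalize $g(0)=1$. Then $g(b)=\int J_0(qb)\,dw(q)$ with a probability measure $w$. The mean of $g$ over the disc of radius $b$ is $H(b)=\int\Lambda(qb)\,dw(q)$. It decreases from 1 to 0 and satisfies $bH'=2(g-H)$.

Let $b_*$ be the first point with $H(b_*)=\Lambda(j_0)$. For $0<b\le b_*$ define $z(b)\in(0,j_0]$ by $H(b)=\Lambda(z(b))$. Averaging (\ref{tangent}) over $x=qb$ gives $g(b)\ge J_0(z)$. Since $J_0+J_2=\Lambda$ and $z\Lambda'(z)=-2J_2(z)$,
\[
bz'\,\Lambda'(z)=2(g-H)\ge-2J_2(z)=z\,\Lambda'(z).
\]
As $\Lambda'(z)<0$, this means $bz'\le z$, so $z/b$ is non-increasing. Therefore $H(b)\le\Lambda(j_0b/b_*)$ for $b\le b_*$.

Put $g_*(b)=J_0(j_0b/b_*)$. We have shown that $M(b)=\int_{|b'|<b}(g_*-g)\,d^2b'$ is non-negative on $[0,b_*]$, and it vanishes at both ends. Integration by parts gives
\[
\int_{b<b_*}g\,(g_*-g)\,d^2b=\int_0^{b_*}M\,(-g')\,db\ge0 .
\]
By the Cauchy-Schwarz inequality,
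\[
\int_{b<b_*}g^2d^2b\le\int_{b<b_*}g_*^2\,d^2b=\pi b_*^2J_1(j_0)^2=r_1\,\pi b_*^2\Lambda(j_0)=r_1\int_{b<b_*}g\,d^2b .
\]
For $b>b_*$ we have $g\le H(b_*)=\Lambda(j_0)<r_1$, so $g^2\le r_1g$. Adding the two regions proves (\ref{pd}).

\medskip\noindent\emph{Step 3: smoothing.} Suppose that $\mathrm{Im}\,T\ge0$ for all momentum transfers up to $\Delta$. Put $\ell=2j/\Delta$. Let $\phi(q)=J_0(\ell q)+\kappa$ for $q\le\Delta/2$ and $\phi=0$ outside. This function is non-increasing and continuously differentiable. Let $\psi(b)$ be its inverse Fourier transform, and define a non-increasing probability density
\[
k(b)=N\int_b^\infty\psi(b')^2\,b'\,db' .
\]
From $\nabla k=-N\vec b\,\psi^2$, the transform of $k$ is a positive multiple of $-(\phi*\phi)'(q)/q$. The convolution of two non-negative, radially non-increasing functions is radially non-increasing, as one sees by decomposing both into discs. So the transform of $k$ is non-negative, and it vanishes for $q\ge\Delta$. Integration by parts and Parseval's formula give
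\[
\int b^2k\,d^2b=\frac{\int b^4\psi^2d^2b}{2\int b^2\psi^2d^2b}
=\frac{\int(\nabla^2\phi)^2d^2q}{2\int|\nabla\phi|^2d^2q}=\frac{\ell^2}{2}=\frac{2j^2}{\Delta^2},
\]
because $\int_0^jJ_0^2\,x\,dx=\int_0^jJ_1^2\,x\,dx=j^2\kappa^2/2$.

The function $g=h*k$ meets the conditions of Step 2, with $g(0)\le1$. Hence $\int g^2d^2b\le r_1\pi R^2$, where $\pi R^2\equiv\int h\,d^2b$. Let $\vec Z$ be the difference of two independent vectors with density $k$. Its mean length is at most its root mean square, $2j/\Delta$. Moreover,
\[
\int h^2d^2b-\int g^2d^2b=\frac12\,\mathrm{E}_Z\int[h(\vec b+\vec Z)-h(\vec b)]^2d^2b .
\]
The squared difference is at most the absolute difference. A disc of radius $R_p$ and its translate differ in an area of at most $4R_p|\vec Z|$. The discs that make up $h$ have $\langle R_p\rangle\le\langle R_p^2\rangle^{1/2}=R$. So the right side is at most $4jR/\Delta$. Dividing by $\pi R^2$ and using $y=\Delta^2R^2/j^2$, we obtain
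\begin{equation}
r\le r_1+\frac{4}{\pi\sqrt y}.
\end{equation}
For $r>r_1$ this fails whenever $y$ exceeds the right side of (\ref{exist}). So $\mathrm{Im}\,T$ takes negative values before any such $y$, which proves Result 2.

\subsection{The approach to the black disc}

The bound (\ref{exist}) is crude near $r=1$, where a direct estimate is better. For $y\ge1$ define
\[
\beta(y)=\sup_{\eta>y}\frac{V(\eta)-V(y)}{\eta-y}.
\]
By (\ref{V}) and (\ref{facts}), $0\le\beta(y)\le0.30012$.

\medskip\noindent
\textbf{Result 3.} \emph{Assume (\ref{M}). Then}
\begin{align}
|A(y)-\Lambda(j\sqrt y)|&\le(1+\kappa)(1-r) &&\text{for all }y>0, \label{unif}\\
A(y)&\le\Lambda(j\sqrt y)+[\kappa+\beta(y)](1-r) &&\text{for }y\ge1. \label{up}
\end{align}
\emph{As $r\to1$, the extreme values of $y_0$ over all profiles with a given $r$ are}
\begin{equation}
\min y_0=r,\qquad \sup y_0=1+\Big(1+\frac{\beta(1)}{\kappa}\Big)(1-r)+o(1-r). \label{slopes}
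\end{equation}

\medskip
Tables of $J_1$ give $1+\beta(1)/\kappa\approx1.20$. For the derivation, note that $(1-r)y=\frac12\langle|\eta_p-\eta_{p'}|\rangle$ by (\ref{stack}). Jensen's inequality in $p'$ then gives the classical comparison of the mean deviation with the Gini mean difference,
\begin{equation}
\langle(\eta_p-y)_+\rangle=\langle(y-\eta_p)_+\rangle\le(1-r)\,y . \label{gini}
\end{equation}
Since $-\kappa\le V'\le1$,
\[
\Big|V(\eta)-V(y)-\frac{1-\kappa}{2}(\eta-y)\Big|\le\frac{1+\kappa}{2}\,|\eta-y| .
\]
For $y\ge1$ we also have
\[
V(\eta)\le V(y)+\beta(y)(\eta-y)_++\kappa\,(y-\eta)_+ .
\]
Averaging these two inequalities with (\ref{gini}) gives (\ref{unif}) and (\ref{up}).

The chord slope in the definition of $\beta$ is jointly continuous. It tends to zero as $\eta\to\infty$, uniformly for $y$ near 1. So $\beta$ is continuous at $y=1$, and $\beta(1)>0$ is attained at some $\eta_*>1$. Since $\Lambda(j\sqrt y)=-\kappa(y-1)+O((y-1)^2)$, Eq.~(\ref{up}) gives the upper estimate in (\ref{slopes}).

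To attain it, take a black disc of radius $R$ surrounded by a ring of small height $a$ that extends to $R\sqrt{\eta_*}$. With $\tau=\Delta^2R^2/j^2$, the first zero solves $(1-a)V(\tau)+aV(\tau\eta_*)=0$. Thus
\[
\tau=1+\frac{a\beta(1)(\eta_*-1)}{\kappa}+O(a^2),\qquad y_0=\tau\,[1+a(\eta_*-1)],
\]
while $1-r=a(\eta_*-1)+O(a^2)$. This gives the second formula in (\ref{slopes}). The first is Result 1.

For explicit numbers we use $\kappa+\beta\le0.7029$. If $x>j$ and $-\Lambda(x)>0.7029\,(1-r)$, then $|t_0|\sigma_{tot}<2\pi x^2$. Table~\ref{tab} combines this with Result 1.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\sigma_A/\sigma_{tot}$ at least & 0.407 & 0.416 & 0.435 & 0.454 & 0.477\\ \hline\hline
$x$ & 5.1 & 4.7 & 4.4 & 4.2 & 4.0\\ \hline
$-\Lambda(x)$ & 0.1322 & 0.1188 & 0.0922 & 0.0660 & 0.0330\\ \hline\hline
$|t_0|\sigma_{tot}$ above & 29.2 & 29.8 & 31.2 & 32.6 & 34.2\\ \hline
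$|t_0|\sigma_{tot}$ below & 63.7 & 54.1 & 47.4 & 43.2 & 39.2\\ \hline
\end{tabular}
\caption{Bounds on $|t_0|\sigma_{tot}$ in mb GeV$^2$, valid for every profile that satisfies (\ref{M}).}
\label{tab}
\end{table}

The estimate extends to the minimum of the cross-section. Put $\bar\rho=2\int|\mathrm{Re}\,t_{el}|\,d^2b/\sigma_{tot}$, and suppose that $-\Lambda(x)>0.7029\,(1-r)+\bar\rho$. At the zero, $|T|\le\bar\rho\,\sigma_{tot}/2$. Both at $t=0$ and at $|t|\sigma_{tot}=2\pi x^2$ the modulus is larger. So $d\sigma/dt$ has a local minimum between these two points.

\section{The dip with a real part: the edge is assumed to be thin}

We now drop assumption (\ref{M}) and treat the full complex amplitude. Write $t_{el}=i(1-S)$ and $v=2\pi b^2/\sigma_{tot}$. Let $S$ have bounded variation and tend to 1 at infinity. Then $S(v)=\mu([0,v])$ defines a complex measure $\mu$ of total mass 1, with an atom $S(0)$ at the origin. With $\rho=\mathrm{Re}\,T(0)/\mathrm{Im}\,T(0)$,
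\begin{equation}
f(y)\equiv\frac{2T}{i\sigma_{tot}}=\frac1y\int V(yv)\,d\mu(v),\qquad f(0)=\int v\,d\mu=1-i\rho . \label{f}
\end{equation}
We say that the edge has thickness $\epsilon$ if
\begin{equation}
\int|d\mu|\le K,\qquad\int(v-1)^4\,|d\mu|\le K\epsilon^4, \label{thin}
\end{equation}
with $K$ fixed. The moments $m_n=\int(v-1)^nd\mu$, $n\le4$, are then $O(\epsilon^n)$ by H\"older's inequality. In particular $m_1=-i\rho=O(\epsilon)$. The third cumulant $k_3=m_3-3m_1m_2+2m_1^3$ measures the skewness of the edge.

\subsection{Position and depth of the minimum}

\textbf{Result 4.} \emph{Under (\ref{thin}), for sufficiently small $\epsilon$, the first local minimum of $d\sigma/dt$ satisfies}
\begin{align}
|t_{dip}|\,\sigma_{tot}&=C_{black}\Big[1+\frac{j^2}{24}\,\mathrm{Re}\,k_3+O(\epsilon^4)\Big], \label{cubic}\\
\frac{d\sigma}{dt}\Big|_{dip}&=\frac{\sigma_{tot}^2}{16\pi}\,\big[\kappa|\rho|+O(\epsilon^3)\big]^2 . \label{depth}
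\end{align}
\emph{The constants in the error terms depend only on $K$.}

\medskip
All derivatives of $V'(\eta)$ and of $\Lambda(j\sqrt\eta)$ are bounded on $[0,\infty)$. For $0\le y\le2$, the function $V(yv)/y=v\Lambda(j\sqrt{yv})$ and its first two $y$-derivatives therefore differ from their values at $v=1$ by $O(|v-1|(1+v)^3)$. By (\ref{thin}), $f(y)=\Lambda(j\sqrt y)+O(\epsilon)$ on this interval, together with two derivatives.

Let $\Phi=\mathrm{Re}(\bar ff')$, which is half the derivative of $|f|^2$. It follows that $\Phi'=\kappa^2+O(\epsilon+|y-1|)$, and that $\Phi<0$ from $y=0$ up to a small fixed neighbourhood of $y=1$. So the first zero $y_{dip}$ of $\Phi$ lies in this neighbourhood and is a minimum of $|f|^2$.

Put $\lambda=j^2/4$. Equation (\ref{V}) gives $V''(1)=0$, $V'''(1)=\lambda\kappa$ and $(vV'-V)'=-\lambda V$. Hence, uniformly for $v\ge0$,
\begin{align*}
V(v)&=-\kappa\big[(v-1)-\tfrac{\lambda}{6}(v-1)^3\big]+O((v-1)^4),\\
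vV'(v)-V(v)&=-\kappa\big[1-\tfrac{\lambda}{2}(v-1)^2\big]+O((v-1)^4).
\end{align*}
Integration against $\mu$ gives
\[
f(1)=-\kappa\big(m_1-\tfrac{\lambda}{6}m_3\big)+O(\epsilon^4),\qquad
f'(1)=-\kappa\big(1-\tfrac{\lambda}{2}m_2\big)+O(\epsilon^4).
\]
Since $m_1$ is purely imaginary,
\[
\Phi(1)=-\frac{\kappa^2\lambda}{6}\,\mathrm{Re}(m_3-3m_1m_2)+O(\epsilon^4)=-\frac{\kappa^2\lambda}{6}\,\mathrm{Re}\,k_3+O(\epsilon^4).
\]
The mean value theorem now gives $y_{dip}-1=(\lambda/6)\,\mathrm{Re}\,k_3+O(\epsilon^4)$, which is (\ref{cubic}). Finally $f(y_{dip})=i\kappa\rho+O(\epsilon^3)$, which is (\ref{depth}).

\subsection{Eikonal models: a universal cubic law}

Consider the opacity shapes of Ref.~\cite{Li} with a complex coupling,
\[
S(b)=\exp\big[-G\,e^{-i\varphi}e^{-(b/b_0)^\gamma}\big],
\]
where $\gamma>0$ and $|\varphi|<\pi/3$ are fixed and $G\to\infty$. Put $\xi=(b/b_0)^\gamma-\ln G$ and $\epsilon=2/(\gamma\ln G)$. In the variable $\xi$, the measure $\mu$ is a Gumbel law with a complex shift, apart from a tail and an atom of size $O(e^{-G\cos\varphi})$. Its generating function is
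\[
\int_{-\infty}^{\infty}e^{u\xi}\,d\exp(-e^{-i\varphi}e^{-\xi})=e^{-i\varphi u}\,\Gamma(1-u).
\]
So $\xi$ has mean $\gamma_E-i\varphi$, where $\gamma_E$ is Euler's constant, and third cumulant $2\zeta(3)$. All its absolute moments are finite.

We have $v\propto(1+\xi/\ln G)^{2/\gamma}$, normalized by $\mathrm{Re}\int v\,d\mu=1$. This gives $v=1+\epsilon(\xi-\gamma_E)+O(\epsilon^2(1+|\xi|)^n)$ for a fixed $n$. Hence (\ref{thin}) holds, and $k_3=2\zeta(3)\epsilon^3+O(\epsilon^4)$. Frullani's integral relates $\epsilon$ to the cross-sections:
\[
1-\frac{2\sigma_{el}}{\sigma_{tot}}=\int_0^\infty(\mathrm{Re}\,S-|S|^2)\,dv=\epsilon\ln(2\cos\varphi)+O(\epsilon^2).
\]
Inserting both into (\ref{cubic}),
\begin{equation}
\frac{|t_{dip}|\,\sigma_{tot}}{C_{black}}=1+\frac{\zeta(3)\,j^2}{12}\left[\frac{1-2\sigma_{el}/\sigma_{tot}}{\ln(2\cos\varphi)}\right]^3+O(\epsilon^4). \label{law}
\end{equation}
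The shape parameters $b_0$ and $\gamma$ have dropped out of the cubic term. For $\varphi=0$ the excess over the black disc is $4.42\,(1-2\sigma_{el}/\sigma_{tot})^3$.

\section{Discussion}

We first compare with earlier work. Result 3 proves the limit suggested in Ref.~\cite{BD} for all profiles obeying (\ref{M}), with the best possible rates. Equation (\ref{unif}) bounds the violation of black disc scaling, noted in Ref.~\cite{CN}, for the absorptive amplitude at all $t$. The grey disc can lie below the limiting value, but Eq.~(\ref{law}) shows that every opacity of the family studied in Ref.~\cite{Li} approaches it from above.

Equation (\ref{cubic}) extends Helm's observation from folded profiles to arbitrary thin complex edges. Neither the width of the edge nor the real part moves the dip at first or second order, whereas $\sigma_{el}/\sigma_{tot}$ in Section 5.2 changes already at first order. In this regime the dip therefore scales with $\sigma_{tot}$ even while the elastic fraction evolves. A depth proportional to $\rho^2$ is familiar from geometric scaling combined with crossing~\cite{DK,Pr}. Equation (\ref{depth}) needs neither hypothesis, and holds for any prescription of the real part that respects (\ref{thin}).

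Result 1 is attained, so it cannot be improved with the same input. Bounds that use more information, such as the forward slope, may be stronger. We have not compared it in detail with the bounds of Ref.~\cite{AS}.

Next we turn to the data collected in Refs.~\cite{ReBB,BPRS,Li}. As usual we identify $\sigma_A$ with $\sigma_{el}$ and the zero with the dip. At 52.8 GeV, 7 TeV and 13 TeV one has $r\approx0.35$, $0.51$ and $0.56$, and $y_{dip}\approx1.63$, $1.48$ and $1.45$. All three points lie in the range of Result 1 and satisfy it with a wide margin. At the ISR every $y_0\ge r$ is possible, so there the constant in Eq.~(\ref{CN}) cannot follow from $\sigma_{tot}$, $\sigma_{el}$ and (\ref{M}) alone.

The limits of these results should be stated plainly. We do not derive the measured value of $C$, and we do not improve the fits of the BB models. The 13 TeV value $\sigma_{el}/\sigma_{tot}=0.281$ is about 10\% below the threshold of Result 2, so the upper bounds do not yet constrain proton-proton data. The proton edge is also not thin at present energies. The cubic term in (\ref{law}), with $\varphi=0$, gives $1.37$ at 13 TeV. This is close to the data, but the strong shape dependence found in Ref.~\cite{Li} shows that higher orders are not negligible there.

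Monotonicity cannot simply be omitted from Result 1. A black ring of fixed area and growing radius has $r=1$ and $y_0\to0$. The assumption concerns only $\mathrm{Im}\,t_{el}$, so it allows a hollow inelastic profile. The condition $h\le1$ can be relaxed to $h\le h_{max}$ by applying the results to $h/h_{max}$, which divides both $r$ and $y$ by $h_{max}$. In particular (\ref{lower}) is unchanged for $r\ge r_0h_{max}$, which covers a slightly reflective centre at the LHC.

\section{Conclusion and outlook}

For monotonic absorptive profiles we have found the sharp lower bound on $|t_0|\sigma_{tot}$ throughout the range of elastic fractions measured from the ISR to the LHC. Above $\sigma_A/\sigma_{tot}=0.3122$ a zero must exist, and its position lies between two explicit multiples of $1/\sigma_{tot}$. The constant $54.8$ mb GeV$^2$ cannot be universal: it is excluded for the zero once $\sigma_A/\sigma_{tot}\ge0.416$. For nearly black targets, such as heavy nuclei, Table~\ref{tab} should be used in its place. For a thin edge the real part fills the minimum to the depth (\ref{depth}), and the position departs from the black disc value only at third order.

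It remains to find the exact threshold in Result 2. It lies between $0.25$ and $0.3122$, an interval that contains the LHC measurements. If it is below $0.28$, the measured total and elastic cross-sections would by themselves require the zero at 13 TeV for every profile obeying (\ref{M}).

\begin{thebibliography}{99}
\bibitem{Helm} R. H. Helm, Phys. Rev. 104 (1956) 1466.
\bibitem{Sussmann} G. S\"ussmann, Z. Phys. A 274 (1975) 145.
\bibitem{GS} J. Dias de Deus, Nucl. Phys. B 59 (1973) 231; A. J. Buras and J. Dias de Deus, Nucl. Phys. B 71 (1974) 481.
\bibitem{CN} T. Cs\"org\H{o} and F. Nemes, arXiv:1306.4217.
\bibitem{BB} A. Bialas and A. Bzdak, Acta Phys. Polon. B 38 (2007) 159.
\bibitem{ReBB} F. Nemes, T. Cs\"org\H{o} and M. Csan\'ad, Int. J. Mod. Phys. A 30 (2015) 1550076; T. Cs\"org\H{o} and I. Szanyi, Eur. Phys. J. C 81 (2021) 611.
\bibitem{LBB} T. Cs\"org\H{o}, S. Hegyi and I. Szanyi, arXiv:2308.05000.
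\bibitem{BD} I. Bautista and J. Dias de Deus, arXiv:1212.1764.
\bibitem{BPRS} C. Baldenegro, M. Prasza{\l}owicz, C. Royon and A. M. Sta\'sto, arXiv:2406.01737.
\bibitem{Pr} M. Prasza{\l}owicz, arXiv:2607.16182.
\bibitem{Li} J. Li, arXiv:2611.28140.
\bibitem{SR} V. Singh and S. M. Roy, Phys. Rev. Lett. 24 (1970) 28.
\bibitem{SBE} R. Savit, R. Blankenbecler and M. B. Einhorn, J. Math. Phys. 12 (1971) 2092.
\bibitem{AS} Y. Avni and R. Savit, \emph{Bounds on Pomeron amplitudes and the positions of their zeroes}, SLAC-PUB-1127 (1972).
\bibitem{Tables} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions} (1964), Chapters 9 and 11.
\bibitem{GP} B. G. Giraud and R. Peschanski, arXiv:1405.3155.
\bibitem{DK} J. Dias de Deus and P. Kroll, Acta Phys. Polon. B 9 (1978) 157.
\end{thebibliography}

\end{document}
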